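\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\def\db{\partial_{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Decay at the centre of the hexagon]{Exponential decay at the centre of the hexagon in the chiral model of twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the chiral model of twisted bilayer graphene at small angles of twisting. We prove that its zero modes, and all its states of exponentially small energy, are exponentially small on a fixed neighbourhood of the $AA$ stacking point. This answers a question of Hitrik and Zworski. The result holds for the Bistritzer--MacDonald potential and for every trigonometric polynomial potential with non-zero derivative at that point. It extends to analytic potentials under a generic condition, and an example shows that this condition cannot be removed. The proof propagates smallness up to a doubly characteristic point, by means of a flux identity, a Phragm\'en--Lindel\"of estimate, and a lower bound for the interaction between the two components.
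\end{abstract}

\maketitle

\section{Introduction}

The chiral model of Tarnopolsky, Kruchkov and Vishwanath \cite{TKV} is a limit of the Bistritzer--MacDonald Hamiltonian \cite{BiMa} for twisted bilayer graphene. It is built from a periodic $2\times2$ system $D(\alpha)$ of Cauchy--Riemann type, where $h=1/|\alpha|$ is proportional to the angle of twisting. This system has zero modes for every $\alpha$, and a whole flat band of them at the magic angles. Its mathematical study began with \cite{BEWZ, WaLu} and is surveyed in \cite{Zw}.

Computations show that, as $h\to0$, the zero modes disappear from two places. One is the hexagon that joins the $AB$ and $BA$ stacking points. The other is the centre of this hexagon, which is the $AA$ stacking point. Since the symbol is nowhere elliptic, Agmon estimates explain neither fact.

The first fact is now a theorem. Hitrik and Zworski \cite{HiZw} proved exponential decay near the open edges by methods of analytic hypoellipticity, and Tao and Zworski treated the vertices in an appendix to that paper. At the centre the determinant of the symbol is not of principal type, and these arguments do not apply. The problem of proving the decay there is raised in \cite{HiZw} and again in \cite{Zw}, and we know of no later progress on it. (For recent work on the WKB structure of a related scalar model, see \cite{DZZ}.)

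Here we solve this problem. In fact we prove a local result, in which periodicity plays no role.

The difficulty can be seen on the normal form. For the Bistritzer--MacDonald potential, a constant change of basis turns the system into
\be\label{model}
h\db v=\begin{pmatrix} az&-b\bar z^2\\ b\bar z^2&-az\end{pmatrix}v+\O(|z|^3)v,\qquad a>0,\quad b\neq0 .
\ee
The linear part has the solutions $(0,f(z)e^{-a|z|^2/h})$, with $f$ holomorphic. They form the lowest pseudo-Landau level of \cite{LLD}, and for polynomial $f$ they concentrate exactly where decay is observed. The decay must therefore come from the interaction $b\bar z^2$, although this term vanishes at the centre.

Our strategy has a parallel in the work of Martinez and Sordoni \cite{MaSo} on the widths of resonances in molecular predissociation. They carry the smallness of a solution of a $2\times 2$ system from a region where it is known to a region where it is wanted, and two of their ideas have counterparts here. First, and we adopt this point of view, at a doubly characteristic point, propagation is produced by the interaction between the components, even though it is of lower order. Second (see also \cite{DaMa}), passing a turning point at scale $\rho$ costs only $e^{C\rho^{3/2}/h}$, and this is absorbed by any weight that gains a smaller power of $\rho$.

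In \cite{MaSo} the interaction is elliptic and can be inverted microlocally. This is impossible in \eqref{model}, and our tools are different. We treat $\bar z$ as an independent variable $w$, a complexification that also underlies \cite{HiZw}, and we construct subdominant solutions of the resulting ordinary differential equation, in the manner of Weyl and Sibuya \cite{Si}. Each of them decays like a Gaussian in a sector of the $z$-plane of opening close to $\pi$. So does its Wronskian with a bounded solution $v$. This Wronskian is holomorphic, and the argument behind Watson's uniqueness theorem improves the bound $e^{-c|z|^2/h}$ to $e^{-c|z|^{\mu}/h}$ with $\mu<3/2$. Finally, the interaction forces two subdominant solutions with overlapping sectors to be independent, up to a loss $e^{C|z|^{3/2}/h}$. Thus both components of $v$ are small.

Sections 2 and 3 contain the assumptions and the statements. The subdominant solutions are constructed in Section 4, and their independence is proved in Section 5. Smallness is propagated along the sectors in Section 6, and up to the centre in Section 7. In Section 8 we build a potential for which the decay fails, and in Section 9 we check the assumptions on examples.

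\section{Assumptions}

We use the conventions of \cite{Zw}. Set
$$
\omega=e^{2\pi i/3},\quad \Lambda=\Z+\omega\Z,\quad K=\tfrac43\pi,\quad \la z,\zeta\ra=\Re (z\bar\zeta),\quad \chi(\gamma)=e^{i\la\gamma,K\ra}.
$$
For $\alpha\in\C$, and with $D_{\bar z}=-i\db$, $\db=\frac12(\partial_{\Re z}+i\partial_{\Im z})$, we consider
\be\label{D}
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix}.
\ee

{\bf Assumption 1.} {\sl The function $U:\C\to\C$ is real-analytic, and}
$$
U(z+\gamma)=\chi(\gamma)U(z)\quad(\gamma\in\Lambda),\qquad U(\omega z)=\omega U(z),\qquad \overline{U(\bar z)}=-U(-z).
$$

These are the usual symmetries of the model. They imply that $U(0)=\db U(0)=0$ and that $\partial_zU(0)$ is real. The centre of the hexagon is the point $z=0$.

Let $L^2_0$ be the space of those $u\in L^2_{\rm loc}(\C;\C^2)$ that satisfy
$$
{\rm diag}\big(\chi(\gamma),\overline{\chi(\gamma)}\big)\,u(z+\gamma)=u(z)\qquad(\gamma\in\Lambda),
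$$
with the $L^2$ norm over $\C/\Lambda$. The bands of the model are the eigenvalues on $L^2_0\oplus L^2_0$ of
$$
H_k(\alpha)=\begin{pmatrix}0&D(\alpha)^*+\bar k\\ D(\alpha)+k&0\end{pmatrix},\qquad k\in\C .
$$
The zero modes are the elements of $\ker_{L^2_0}(D(\alpha)+k)$. For $k=\pm K$ this kernel is never trivial, and its elements are called protected states. The parameter $\alpha$ is magic when the kernel is non-trivial for all $k$ (see \cite[Section 3]{Zw}).

\medskip
{\bf Assumption 2.} {\sl One has $\partial_zU(0)\neq0$.}

\medskip
{\bf Assumption 3.} {\sl There is an even integer $n\geq2$ such that $\db^{\,n}U(0)\neq0$.}

\medskip
Assumption 3 replaces the ellipticity of the interaction in \cite{MaSo}. We will see in Section \ref{examples} that it follows from the other two when $U$ is a trigonometric polynomial, and that all three hold for the Bistritzer--MacDonald potential
\be\label{BM}
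U_{\rm BM}(z)=-iK\sum_{\ell=0}^2\omega^\ell e^{i\la z,\omega^\ell K\ra}.
\ee

\section{Main results}

\begin{theorem}\label{main}
Suppose that Assumptions 1 to 3 hold, and let $\delta>0$. There are positive constants $\rho_0,c,C$ with the following property. Let $\alpha,k\in\C$, with $|\alpha|\geq1$ and $|\Re\alpha|\geq\delta|\alpha|$, and let $\psi$ be a normalized eigenfunction of $H_k(\alpha)$ whose eigenvalue satisfies $|E|\leq e^{-\delta|\alpha|}$. Then
$$
|\psi(z)|\leq Ce^{-c|\alpha|}\qquad\mbox{for } |z|\leq\rho_0 .
$$
In particular, this bound holds for every normalized $u\in\ker_{L^2_0}(D(\alpha)+k)$.
\end{theorem}

\begin{remark}
The question of \cite{HiZw, Zw} is the case $U=U_{\rm BM}$, $\alpha>0$, $E=0$. For this potential and large $\alpha>0$, a number of bands proportional to $\alpha$ are exponentially close to zero \cite{BEWZ}, and the theorem applies to all of them.
\end{remark}

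Theorem \ref{main} comes from a local statement of semiclassical analytic hypoellipticity.

\begin{theorem}\label{local}
Let $U$ be real-analytic on an open neighbourhood $\Omega$ of $0$, with $U(0)=\db U(0)=0$, and suppose that Assumption 3 holds. For every $\delta>0$ there are positive constants $\rho_0,c,C$ such that, if $|\alpha|\geq1$, $|\Re(\alpha\,\partial_zU(0))|\geq\delta|\alpha|$, and $u\in C^1(\Omega;\C^2)$ satisfies
$$
\sup_\Omega|u|\leq1,\qquad \sup_\Omega|D(\alpha)u|\leq e^{-\delta|\alpha|},
$$
then $|u(z)|\leq Ce^{-c|\alpha|}$ for $|z|\leq\rho_0$.
\end{theorem}

In the opposite direction, Assumption 3 cannot be dropped from Theorem \ref{main}.

\begin{theorem}\label{converse}
There is a potential $U$ satisfying Assumptions 1 and 2 such that, for every $\alpha>0$, some non-zero $u\in\ker_{L^2_0}(D(\alpha)+K)$ satisfies
$$
|u(0)|\geq\tfrac12\sup_\C|u| .
$$
\end{theorem}

\begin{remark}
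We do not determine the best constants $c$ and $\rho_0$. Nor do we claim that the decay fails for every potential that violates Assumption 3.
\end{remark}

\section{Preliminaries}

Until the proof of Theorem \ref{local} is complete, we work under its hypotheses. Set $h=1/|\alpha|$ and absorb the factor $\alpha/|\alpha|$ into $U$. Changing the signs of $U$ and $u_2$ if necessary, we may assume that
$$
a:=\tfrac12\partial_zU(0)\quad\mbox{satisfies}\quad \Re a\geq\delta/2 .
$$
All the constants below are independent of $h$ and of the unimodular factor that has been absorbed. It is enough to consider small $h$.

Put $v=(v_+,v_-)$ with $v_\pm=u_1\mp iu_2$. The equation $D(\alpha)u=0$ becomes
\be\label{system}
h\db v=Av,\qquad A=\begin{pmatrix}V&-W\\ W&-V\end{pmatrix},
\ee
where
$$
V(z)=\tfrac14\big(U(z)-U(-z)\big),\qquad W(z)=\tfrac14\big(U(z)+U(-z)\big).
$$
For a general $u$, one has $|v|=\sqrt2\,|u|$ and $|(h\db-A)v|=h|D(\alpha)u|/\sqrt2$.

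We write $A(z,w)$, $V(z,w)$, $W(z,w)$ for the holomorphic extensions to a small polydisc centred at $0\in\C^2$, the original functions being their values at $w=\bar z$. Let $m\geq2$ be the smallest integer with $\db^{\,m}U(0)\neq0$, and let $n\geq m$ be the smallest even one. Then $q:=V+W$ and $p:=V-W$ satisfy, for some $b\neq0$,
\be\label{qp}
\begin{aligned}
q(z,w)&=az+bw^m+\O\big((|z|+|w|)(|z|+|w|^m)\big),\\
p(z,w)&=az-(-1)^mbw^m+\O\big((|z|+|w|)(|z|+|w|^m)\big).
\end{aligned}
\ee
Moreover, $W(0,w)=b'w^n+\O(|w|^{n+1})$ with $b'\neq0$.

We associate with \eqref{system} the ordinary differential equation
\be\label{ode}
h\partial_wy=A(z,w)y,
\ee
in which $z$ is a holomorphic parameter. Let $M(z,w)$ be its fundamental matrix, with $M(z,0)=I$. Since $A$ has trace zero, $\det M=1$. Gronwall's lemma gives
\be\label{gronwall}
\Vert M(z,w)^{\pm1}\Vert\leq\exp\big(C_0|w|(|z|+|w|^m)/h\big).
\ee
The solutions of \eqref{system} near $0$ are exactly the functions
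\be\label{f}
v(z)=M(z,\bar z)f(z),\qquad f \mbox{ holomorphic}.
\ee
For $x,y\in\C^2$ we write $x\wedge y=x_+y_--x_-y_+$.

We will control the solutions of \eqref{ode} through the flux
\be\label{J}
\begin{aligned}
J_\tau(y)&:=\Re\Big(e^{i\tau}(y_+-y_-)\overline{(y_++y_-)}\Big)\\
&\phantom{:}=(|y_+|^2-|y_-|^2)\cos\tau-2\Im(y_+\overline{y_-})\sin\tau .
\end{aligned}
\ee
Equation \eqref{ode} says that $h\partial_w(y_++y_-)=q(y_+-y_-)$ and $h\partial_w(y_+-y_-)=p(y_++y_-)$. Hence, along any segment $w=w_0+t\nu$,
\be\label{flux}
h\frac{d}{dt}J_\tau(y)=\Re(e^{i\tau}\nu p)\,|y_++y_-|^2+\Re(e^{-i\tau}\nu q)\,|y_+-y_-|^2 .
\ee
We fix
\be\label{mu}
\eta=\frac{\pi}{8(m+1)},\qquad \mu=\frac{\pi}{\pi-4\eta}=1+\frac1{2m+1}.
\ee
By \eqref{J}, for $|\tau|\leq\eta$ one has
\be\label{cone}
J_\tau(y)\leq0\quad\Longrightarrow\quad |y_+|\leq2|y_-|\quad\Longrightarrow\quad |y|\leq 3|y_-| .
\ee

Next we choose a finite set $\N$ of unit complex numbers $\nu$, and an angle $\tau=\tau(\nu)$ for each of them.
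\begin{itemize}
\item If $m$ is odd, $\N$ consists of the solutions of $b\nu^{m+1}=|b|$, and $\tau=0$.
\item If $m$ is even, $\N$ consists of the solutions of $b\nu^{m+1}=\pm i|b|$, and $\tau=\pm\eta$ with the same sign.
\end{itemize}
In both cases $\N$ is the set of vertices of a regular polygon, $-\N=\N$, and two consecutive elements make an angle of at most $\pi/2$. For $\nu\in\N$ and $r>0$ we introduce the closed sector
$$
\Sigma_\nu(r)=\{0\}\cup\big\{0<|z|\leq r\,;\ |\arg(a\nu z)|\leq\tfrac\pi2-2\eta\big\}.
$$

\begin{lemma}\label{weyl}
There are $t_0,r_0>0$ and $R\geq1$ such that the following holds. For $\nu\in\N$, let $y^\nu(z,w)$ be the solution of \eqref{ode} with $y^\nu(z,t_0\nu)=(0,1)$. Then $J_\tau(y^\nu(z,t\nu))\leq0$ in each of the two cases:
\begin{itemize}
\item[(i)] $z\in\Sigma_\nu(r_0)$ and $0\leq t\leq t_0$;
\item[(ii)] $|z|\leq r_0$ and $R|z|^{1/m}\leq t\leq t_0$.
\end{itemize}
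\end{lemma}

\begin{proof}
Insert \eqref{qp}, with $w=t\nu$, into the two coefficients of \eqref{flux}. By the choice of $\nu$ and $\tau$, the term in $w^m$ contributes at least $|b|t^m\sin\eta$ to each of them. In case (i), the term $az$ contributes at least $|az|\sin\eta$. In case (ii), its modulus is at most $\frac12|b|t^m\sin\eta$ if $R$ is large. In both cases the sum of the two contributions is bounded from below by a positive multiple of $|z|+t^m$, and so it absorbs the remainder when $t_0$ and $r_0$ are small. Thus $J_\tau$ is a non-decreasing function of $t$ on the interval considered. At $t=t_0$ it equals $-\cos\tau<0$.
\end{proof}

The solutions $y^\nu$ are holomorphic in $(z,w)$ and never vanish. By Lemma \ref{weyl} and \eqref{cone}, the function
$$
G_\nu(z):=\frac{y^\nu_+(z,0)}{y^\nu_-(z,0)}
$$
is holomorphic near $\Sigma_\nu(r_0)$, and $|G_\nu|\leq2$ on this sector.

\section{The interaction on the line $z=0$}

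We now use Assumption 3 to show that the solutions $y^\nu$ are not all parallel.

\begin{proposition}\label{interaction}
Let $d=(n-m)/(m+1)$. There is $c_1>0$ such that, for each small $h$, two consecutive elements $\nu,\nu'$ of $\N$ satisfy
$$
|G_\nu(0)-G_{\nu'}(0)|\geq c_1h^{d}.
$$
\end{proposition}

\begin{proof}
As $V$ is odd and $W$ is even, $(-y_+,y_-)(-z,-w)$ solves \eqref{ode} whenever $y$ does. This transformation sends $y^\nu$ to $y^{-\nu}$, so that $G_{-\nu}(0)=-G_\nu(0)$. One passes from $\nu$ to $-\nu$ in at most $m+1$ steps between consecutive elements. It is therefore sufficient to prove that, for some $c>0$,
\be\label{lower}
|G_\nu(0)|\geq ch^d .
\ee

Set $\varepsilon=h^{1/(m+1)}$ and $g(s)=(y^\nu_+/y^\nu_-)(0,\varepsilon s\nu)$ for $0\leq s\leq t_0/\varepsilon$. Then $|g|\leq2$, $g(0)=G_\nu(0)$, $g(t_0/\varepsilon)=0$, and
\be\label{riccati}
g'=2V_\varepsilon\, g-h^dW_\varepsilon\,(1+g^2),
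\ee
where
$$
V_\varepsilon(s)=\varepsilon^{-m}\nu V(0,\varepsilon s\nu),\qquad W_\varepsilon(s)=\varepsilon^{-n}\nu W(0,\varepsilon s\nu).
$$

{\it Case 1: $m$ is even.} Here $n=m$ and $d=0$. As $h\to0$, we have $V_\varepsilon\to0$ and $W_\varepsilon\to\pm i|b|s^m$ locally uniformly, with the sign of $\tau$. Suppose that $g(0)\to0$ along a sequence $h\to0$. By \eqref{riccati} and Gronwall's lemma,
$$
g(s)\to\mp i\tanh S,\qquad S:=\frac{|b|s^{m+1}}{m+1}.
$$
It then follows from \eqref{J} that
$$
J_\tau\big((g(s),1)\big)\to(\tanh^2S-1)\cos\eta+2\tanh S\,\sin\eta .
$$
The limit is positive for large $s$. This contradicts Lemma \ref{weyl} (i), and \eqref{lower} follows.

{\it Case 2: $m$ is odd.} Here $d>0$, and $V_\varepsilon\to|b|s^m$, $W_\varepsilon\to b'\nu^{n+1}s^n$ locally uniformly. Since $V=(p+q)/2$ and $\tau=0$, the proof of Lemma \ref{weyl} gives $\Re V_\varepsilon\geq s^m/C$ on $[0,t_0/\varepsilon]$. Also $|W_\varepsilon|\leq Cs^n$ there. Integrating \eqref{riccati} from the right end-point, we find
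$$
g(s)=h^d\int_s^{t_0/\varepsilon}\exp\Big(-2\int_s^{t}V_\varepsilon\Big)\,W_\varepsilon(t)\,\big(1+g(t)^2\big)\,dt .
$$
Because $|g|\leq2$, this shows first that $g(s)\to0$ for each fixed $s$. Dominated convergence in the same formula, at $s=0$, then gives
$$
h^{-d}|g(0)|\to|b'|\int_0^\infty t^n\exp\Big(-\frac{2|b|t^{m+1}}{m+1}\Big)dt>0,
$$
which implies \eqref{lower}.
\end{proof}

\section{Propagation along the sectors $\Sigma_\nu$}

We first restrict $y^\nu$ to the real domain $w=\bar z$.

\begin{lemma}\label{gauss}
After decreasing $r_0$, one has, with $\kappa=\delta/4$,
$$
|y^\nu(z,\bar z)|\leq3e^{-\kappa|z|^2/h}\,|y^\nu_-(z,0)|\qquad\mbox{for } z\in\Sigma_\nu(r_0).
$$
\end{lemma}

\begin{proof}
For $z=0$ this is \eqref{cone}. Otherwise, set $w_1=R'|z|\nu$, where the constant $R'>1$ is so large that the direction $\nu_1$ of $w_1-\bar z$ makes an angle of at most $\eta/2$ with $\nu$. We take $r_0\leq t_0/R'$. Since $m\geq2$, it follows from \eqref{qp} that
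\be\label{linear}
q=az+\O(|z|^2),\qquad p=az+\O(|z|^2)\qquad\mbox{for }|w|\leq R'|z| .
\ee
For such $w$, the numbers $\Re(e^{i\tau}\nu_1p)$ and $\Re(e^{-i\tau}\nu_1q)$ are at least $|az|\sin(\eta/2)-C|z|^2$, which is positive if $r_0$ is small. By \eqref{flux}, $J_\tau(y^\nu)$ increases along the segment from $\bar z$ to $w_1$. By Lemma \ref{weyl}, it is non-positive on $[0,w_1]$. Hence it is non-positive on the whole path $[0,w_1]\cup[w_1,\bar z]$.

On this path, \eqref{cone} and \eqref{linear} give $y^\nu_-\neq0$ and
$$
h\,\frac{\partial_wy^\nu_-}{y^\nu_-}=W\,\frac{y^\nu_+}{y^\nu_-}-V=-az+\O(|z|^2).
$$
The path has length $\O(|z|)$, and integration along it yields
$$
h\log\left|\frac{y^\nu_-(z,\bar z)}{y^\nu_-(z,0)}\right|=-(\Re a)|z|^2+\O(|z|^3)\leq-\kappa|z|^2
$$
for small $r_0$. We conclude by using \eqref{cone} at $w=\bar z$.
\end{proof}

Now fix $r\in(0,r_0]$, and let $v$ be a solution of \eqref{system} near $\{|z|\leq r\}$, with $|v|\leq1$ on this disc. Define $f$ by \eqref{f}, and set
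\be\label{F}
F_\nu(z):=\frac{f(z)\wedge y^\nu(z,0)}{y^\nu_-(z,0)}=f_+(z)-G_\nu(z)f_-(z).
\ee

\begin{proposition}\label{sector}
For $0<|z|\leq r$ and $|\arg(a\nu z)|\leq\pi/3$, one has
$$
|F_\nu(z)|\leq3\exp\Big(-\frac{\kappa\, r^{2-\mu}|z|^\mu}{4h}\Big).
$$
\end{proposition}

\begin{proof}
Since $\det M=1$, we have $f(z)\wedge y^\nu(z,0)=v(z)\wedge y^\nu(z,\bar z)$. Lemma \ref{gauss} therefore gives
\be\label{Fgauss}
|F_\nu(z)|\leq3e^{-\kappa|z|^2/h}\qquad\mbox{on }\Sigma_\nu(r).
\ee
Put $\zeta=a\nu z/|a|$ and consider
$$
F_\nu(z)\exp\big(\kappa r^{2-\mu}\zeta^\mu/h\big),
$$
with the principal branch of the power. This function is continuous on $\Sigma_\nu(r)$ and holomorphic in the interior. On the two straight sides $\Re\zeta^\mu=0$, by \eqref{mu}, and on the circular side $\Re\zeta^\mu\leq r^\mu$. By \eqref{Fgauss}, the function is bounded by $3$ on the boundary, and thus on the whole sector. Finally, $\frac\pi2-2\eta>\frac\pi3$ and $\mu\leq\frac65$, so that the points in the statement belong to $\Sigma_\nu(r)$ and satisfy $\Re\zeta^\mu\geq|z|^\mu\cos\frac{2\pi}5\geq\frac14|z|^\mu$.
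\end{proof}

\section{Propagation up to the centre}

Proposition \ref{sector} controls one combination of the components of $v$ in each sector. With the help of Proposition \ref{interaction}, we now recover both components.

\begin{proposition}\label{exact}
For each $r\in(0,r_0]$ there are positive constants $\rho,c,C$ such that every solution $v$ of \eqref{system} near $\{|z|\leq r\}$ satisfies, for small $h$,
$$
\sup_{|z|\leq\rho/2}|v|\leq Ce^{-c/h}\sup_{|z|\leq r}|v| .
$$
\end{proposition}

\begin{proof}
We may assume that $\sup_{|z|\leq r}|v|=1$. Let $\rho<\min(r,1)$ be so small that $L:=R\rho^{1/m}\leq t_0$. By \eqref{gronwall}, there is $C_1$, independent of $\rho$, such that
$$
\Vert M(z,w)^{\pm1}\Vert\leq e^\sigma\quad\mbox{for }|z|\leq\rho,\ |w|\leq L,\qquad\mbox{where }\ \sigma:=\frac{C_1\rho^{1+1/m}}h .
$$
We are going to compare the loss $\sigma$ with the gain
$$
T:=\frac{\kappa\, r^{2-\mu}\rho^\mu}{4h}.
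$$
Since $\rho\leq L$, we have $|f|\leq e^\sigma$ and $|v|\leq e^\sigma|f|$ for $|z|\leq\rho$.

By Lemma \ref{weyl} (ii) and \eqref{cone}, the vectors
$$
x^\nu(z):=\frac{y^\nu(z,0)}{y^\nu_-(z,L\nu)}=M(z,L\nu)^{-1}\,\frac{y^\nu(z,L\nu)}{y^\nu_-(z,L\nu)}
$$
are holomorphic near the full disc $\{|z|\leq\rho\}$, and on this disc
\be\label{x}
e^{-\sigma}\leq|x^\nu(z)|\leq3e^\sigma .
\ee
Take $\nu,\nu'$ as in Proposition \ref{interaction}, and set $\Delta=x^\nu\wedge x^{\nu'}$. At $z=0$, Lemma \ref{weyl} (i) gives $|x^\nu_-|\geq|x^\nu|/3$, and likewise for $\nu'$. Therefore
\be\label{Delta}
|\Delta(0)|=|x^\nu_-(0)\,x^{\nu'}_-(0)|\,|G_\nu(0)-G_{\nu'}(0)|\geq\tfrac19c_1h^de^{-2\sigma}.
\ee

We estimate $\Delta\cdot f$ on the circle $|z|=\rho$. Everywhere on it, $|\Delta\cdot f|\leq9e^{3\sigma}$. The arcs $|\arg(a\nu z)|\leq\pi/3$ and $|\arg(a\nu'z)|\leq\pi/3$ overlap in an angle of at least $\pi/6$, that is, in at least one twelfth of the circle. On the overlap we use Cramer's rule,
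$$
\Delta\cdot f=(f\wedge x^{\nu'})\,x^\nu-(f\wedge x^\nu)\,x^{\nu'}=x^{\nu'}_-F_{\nu'}\,x^\nu-x^\nu_-F_\nu\,x^{\nu'} .
$$
Together with Proposition \ref{sector} and \eqref{x}, it gives $|\Delta\cdot f|\leq54e^{2\sigma-T}$ there.

Denote by ${\mathcal M}$ the mean value over the circle. As $\log|\Delta|$ is subharmonic, we have ${\mathcal M}(\log|\Delta|)\geq\log|\Delta(0)|$. Hence, by \eqref{Delta},
$$
{\mathcal M}(\log|f|)={\mathcal M}(\log|\Delta\cdot f|)-{\mathcal M}(\log|\Delta|)\leq5\sigma-\frac T{12}+d\log\frac1h+C .
$$
The function $\log|f|-\sigma$ is subharmonic and non-positive on the disc, and the normalized Poisson kernel is at least $1/3$ for $|z|\leq\rho/2$. For such $z$ we get $\log|f(z)|-\sigma\leq\frac13({\mathcal M}(\log|f|)-\sigma)$, and so
$$
\log|v(z)|\leq4\sigma-\frac T{36}+\frac d3\log\frac1h+C .
$$
The ratio $\sigma/T$ does not depend on $h$, and it tends to $0$ with $\rho$ because $\mu<1+1/m$. We fix $\rho$ so that $4\sigma\leq T/72$. Then $|v(z)|\leq Ch^{-d/3}e^{-T/72}$ for $|z|\leq\rho/2$, where $hT$ is a positive constant.
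\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The function $\phi:=(h\db-A)v$ satisfies $|\phi|\leq he^{-\delta/h}$. By \eqref{gronwall}, we can fix $r\leq r_0$ so that the disc $B=\{|z|\leq r\}$ lies in $\Omega$ and $\Vert M(z,\bar z)^{\pm1}\Vert\leq e^{\delta/4h}$ on $B$. Set
$$
\widetilde v(z)=\frac{M(z,\bar z)}{\pi h}\int_B\frac{M(\zeta,\bar\zeta)^{-1}\phi(\zeta)}{z-\zeta}\,d\Re\zeta\,d\Im\zeta .
$$
Then $|\widetilde v|\leq Ce^{-\delta/2h}$ on $B$, and $v-\widetilde v$ solves \eqref{system} in the interior of $B$. It remains to apply Proposition \ref{exact} to $v-\widetilde v$, with $r/2$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $e^{i\la z,k\ra}\psi=(\psi_1,\psi_2)$, with $\C^2$-valued components. Then
$$
D(\alpha)\psi_1=E\psi_2,\qquad D(\alpha)^*\psi_2=E\psi_1 .
$$
The first-order part of this system is elliptic with constant coefficients, and its other coefficients are $\O(|\alpha|)$ in $C^1$. Since $|\psi|$ is periodic, interior estimates bound $(\psi_1,\psi_2)$ by $\O(|\alpha|^2)$ in $H^2$ of a fundamental cell. Thus $\sup|\psi|\leq C_2|\alpha|^2$, uniformly in $k$.

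The operator ${\mathcal Q}u(z)=\overline{u(-z)}$ satisfies ${\mathcal Q}D(\alpha)^*=D(\alpha){\mathcal Q}$. Therefore both $\psi_1$ and ${\mathcal Q}\psi_2$, after division by $C_2|\alpha|^2$, satisfy the two bounds required in Theorem \ref{local}. As $\partial_zU(0)$ is real and non-zero, that theorem applies, with $\delta\min(1,|\partial_zU(0)|)$ in place of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{converse}}

We construct a potential for which the system can be integrated explicitly. Let $\beta=4\pi N/\sqrt3$, where $N$ is a large integer, and define the entire functions
$$
\theta_j(z)=\sum_{\gamma\in\Lambda}\chi(\gamma)^j\,e^{\beta(z\bar\gamma-|\gamma|^2/2)},\qquad j=0,1 .
$$
For $\gamma,\gamma'\in\Lambda$ we have $\beta\Im(\gamma'\bar\gamma)\in2\pi\Z$ and $\chi(\omega\gamma)=\chi(\bar\gamma)=\chi(\gamma)$. Changes of the summation index then show that $\theta_0$ is even and that
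$$
\theta_j(z+\gamma)=\chi(\gamma)^je^{\beta(z\bar\gamma+|\gamma|^2/2)}\theta_j(z),\quad\theta_j(\omega z)=\theta_j(z),\quad\overline{\theta_j(\bar z)}=\theta_j(-z).
$$
We set
$$
\Psi(z)=e^{-\beta|z|^2}\,\overline{\theta_0(z)},\qquad\Phi=\theta_1\Psi,\qquad U=2\db\Phi=2\theta_1\,\db\Psi .
$$
Then $\Phi(z+\gamma)=\chi(\gamma)\Phi(z)$, $\Phi(\omega z)=\Phi(z)$ and $\overline{\Phi(\bar z)}=\Phi(-z)$. Differentiating these identities, we obtain Assumption 1.

As $N\to\infty$, $\theta_j(\zeta/\sqrt\beta)\to1$ locally uniformly in $\zeta$. Consequently,
\be\label{limit}
\Phi(\zeta/\sqrt\beta)\to e^{-|\zeta|^2}\quad\mbox{locally uniformly, with all derivatives}.
\ee
In particular $\partial_zU(0)=-2\beta(1+o(1))$, and Assumption 2 holds for large $N$.

We claim that, for large $N$,
\be\label{max}
\sup_\C|\Phi|=\Phi(0).
\ee
By periodicity, it suffices to consider the points $z$ for which $0$ is a nearest point of $\Lambda$. These satisfy $|z-\gamma|\geq|\gamma|/2$ for all $\gamma\in\Lambda$, so that
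$$
|\Phi(z)|^{1/2}\leq\sum_{\gamma\in\Lambda}e^{-\beta|z-\gamma|^2/2}=e^{-\beta|z|^2/2}+\O(e^{-\beta/8}).
$$
Since $\Phi(0)$ is real and tends to $1$, the maximum is reached in the disc $|z|\leq\beta^{-1/2}$. By \eqref{limit}, $\log|\Phi|$ is strictly concave on this disc. By rotation invariance, $0$ is a critical point of it. This proves \eqref{max}.

Now let
$$
X(z)=\begin{pmatrix}0&\Phi(z)\\ \Phi(-z)&0\end{pmatrix}=\Psi(z)\begin{pmatrix}0&\theta_1(z)\\ \theta_1(-z)&0\end{pmatrix}.
$$
This is a scalar multiple of a holomorphic matrix, and so it commutes with $\db X$. Hence the vector $\varphi=(\varphi_1,\varphi_2):=e^{\alpha X}(1,0)$ satisfies
$$
2\db\varphi_1=\alpha U(z)\varphi_2,\qquad2\db\varphi_2=-\alpha U(-z)\varphi_1 ,
$$
that is, $D(\alpha)(\varphi_1,i\varphi_2)=0$. The exponential series shows that $\varphi_1$ is periodic and that $\varphi_2(z+\gamma)=\overline{\chi(\gamma)}\varphi_2(z)$. As $\chi^3=1$, the function $u=e^{-i\la z,K\ra}(\varphi_1,i\varphi_2)$ belongs to $\ker_{L^2_0}(D(\alpha)+K)$. Finally, $\Vert X(z)\Vert\leq\Phi(0)$ by \eqref{max}, and thus, for $\alpha>0$,
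$$
\sup_\C|u|\leq e^{\alpha\Phi(0)}\leq2\cosh(\alpha\Phi(0))=2|\varphi_1(0)|\leq2|u(0)| .
$$
This completes the proof of Theorem \ref{converse}.

\section{Examples}\label{examples}

For the potential \eqref{BM}, direct differentiation gives
$$
\partial_zU_{\rm BM}(0)=\tfrac32K^2,\qquad\db^{\,2}U_{\rm BM}(0)=\tfrac{3i}4K^3 .
$$
Assumptions 1 to 3 are thus satisfied, with $m=n=2$. In this case the proof of Proposition \ref{exact} compares a gain of order $\rho^{6/5}/h$ with a loss of order $\rho^{3/2}/h$. The same computation shows that, among the potentials satisfying Assumption 1, those that violate Assumption 2 or 3 lie in the union of two real hyperplanes.

More generally, let $U\neq0$ be a trigonometric polynomial satisfying Assumption 1. Then $U=\sum_{\xi\in{\mathcal S}}c_\xi e^{i\la z,\xi\ra}$, where ${\mathcal S}$ is finite and $e^{i\la\gamma,\xi\ra}=\chi(\gamma)$ for $\xi\in{\mathcal S}$, $\gamma\in\Lambda$. Since $\chi\neq\overline\chi$, the sets ${\mathcal S}$ and $-{\mathcal S}$ are disjoint. It follows that
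$$
\sum_{n\ {\rm even}}\db^{\,n}U(0)\frac{w^n}{n!}=\frac12\sum_{\xi\in{\mathcal S}}c_\xi\big(e^{i\xi w/2}+e^{-i\xi w/2}\big)
$$
is a non-trivial combination of distinct exponentials, which cannot vanish identically. As $U(0)=0$, Assumption 3 holds. Theorem \ref{main} therefore applies as soon as $\partial_zU(0)\neq0$. An instance is the potential $(U_{\rm BM}(z)-U_{\rm BM}(-2z))/\sqrt2$, which appears in the study of degenerate flat bands \cite{BHZ, Zw}.

For trigonometric polynomials, the decay of the zero modes cannot be faster than exponential. Indeed, let $u\in\ker_{L^2_0}(D(\alpha)+k)$ be normalized, with $|\alpha|\geq1$. The function $f$ associated with $e^{i\la z,k\ra}u$ by \eqref{f} is entire, and $|f|=e^{\O(|\alpha|)}|u|$ on $\{|z|\leq2\}$. Since $1\leq\sup_{|z|\leq1}|u|=\sup_\C|u|\leq C|\alpha|^2$, Hadamard's three-circle theorem gives $\sup_{|z|\leq\rho_0}|u|\geq e^{-C'|\alpha|}$.

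\end{document}
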